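# Higher symmetries of the interacting unitary Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The maximal algebra of differential symmetries of the $n$-particle Schrödinger equation of the three-dimensional unitary Fermi gas is determined, for every $n$ and for every number $N$ of flavours in its $Sp(2N)$ extension. It is the sum of the algebra generated by the Schrödinger and flavour charges and of an ideal of hidden symmetries which annihilate interacting pairs. The quotient by this ideal is computed, and hidden symmetries are constructed explicitly. They are asymptotically as numerous as the higher-spin symmetries of the ideal gas, and they act irreducibly on a family of trap eigenstates of density one. On the other hand, every symmetry of degree less than $n$ in the higher-spin Noether charges is kinematical, and this bound is sharp. In particular, every non-kinematical Noether charge is broken at every finite $N$. The classification is carried out for all non-zero scattering lengths.

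## 1 Introduction

At low energy, a dilute gas of two-component fermions with short-range attraction is characterised by its scattering length $a$. At $a=\infty$ it becomes the unitary Fermi gas, a strongly coupled system invariant under the Schrödinger group [2, 3]. A small parameter can be introduced by passing to $2N$ components with $Sp(2N)$ symmetry [4].

Bekaert, Meunier and Moroz [1] proposed that this large-$N$ model is dual to a higher-spin theory. Their basic result is that the maximal symmetry algebra of the free one-particle Schrödinger equation is the Weyl algebra. It is the non-relativistic analogue of Eastwood's theorem [5], and earlier related results can be found in [6, 7]. Gundry later described these symmetries in Newton–Cartan geometry [8], and the representation theory of the corresponding currents has recently been developed in [9].

These results do not determine the symmetries of the interacting gas. The argument of [1] is worded for any potential, but it uses the operator $e^{-itH}Ae^{itH}$, which is in general not a differential operator. For the unitary gas, the evidence given in [1] is a Legendre transformation valid at $N=\infty$, together with the expectation that $1/N$ corrections break most of the symmetries.

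It is not obvious what remains at finite $N$. Relativistic no-go theorems [10] suggest that only kinematical symmetries survive. However, the one-dimensional Calogero model is interacting, is Schrödinger invariant, and has a large hidden algebra [11]. Moreover, the trapped unitary gas shares many eigenstates with the ideal gas [12, 13], and Werner and Castin showed that for three particles these states dominate at high energy [12]. To our knowledge, the full algebra of differential symmetries of the unitary gas has not been determined. We determine it here, with no expansion in $1/N$ and no bound on the order of the operators.

Section 2 defines the problem and states the result. In Section 3, the maximal symmetry algebra is shown to be the sum of a kinematical algebra and a hidden ideal. In Section 4, this ideal is shown to be as large as the free higher-spin algebra, so that the analogue of Eastwood's theorem fails for the interacting gas. In Section 5, that analogue is recovered for all symmetries involving fewer than $n$ particles at a time. Section 6 discusses the scope of the results, and Appendix A contains the facts about a moment map used in Section 3.

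We set $\hbar=m=1$. All algebras are complex, and $\mathcal A_d$ is the Weyl algebra in $d$ dimensions. The *degree* of an operator is its total degree in positions and momenta, and its *symbol* is its part of highest degree.

## 2 The Fermi gas with contact interactions

### 2.1 Equations of motion

An $n$-particle wave function $\psi$ is antisymmetric and takes values in $V^{\otimes n}$, where $V=\mathbb C^{2N}$. Let $\Omega\subset\mathbb R^{3n}$ be the connected open set where all positions are distinct. On $\Omega$,

$$
S\psi=0,\qquad S=i\partial_t-H,\qquad H=-\tfrac12\sum_i\Delta_i . \tag{1}
$$

For a pair $(ij)$, put $\mathbf r_{ij}=(\mathbf x_i-\mathbf x_j)/\sqrt2$. Let $P_{ij}$ be the average over rotations of $\mathbf r_{ij}$, with $\mathbf x_i+\mathbf x_j$ and the other positions fixed. Let $e_{ij}$ be the orthogonal projector on the unit $Sp(2N)$ singlet $\omega\in V\otimes V$ of the pair. The interaction acts only in the singlet s-wave, whose projector is

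$$
\Pi_{ij}=P_{ij}\,e_{ij}.
$$

A *simple contact* is a configuration in which exactly one pair coincides. Near such a point, dropping the labels of the pair and writing $r=|\mathbf r|$, the Bethe–Peierls condition reads

$$
(1-\Pi)\psi\ \text{ is smooth},\qquad g:=r\,\Pi\psi\ \text{ is smooth for } r\geqslant0,\qquad (\partial_r+\kappa)g\big|_{r=0}=0 . \tag{2}
$$

Here $\kappa=\sqrt2/a$, so the singlet s-wave behaves as $1/|\mathbf x_i-\mathbf x_j|-1/a$. The unitary gas is the case $\kappa=0$. A *local solution* is a solution of (1)–(2) near a simple contact which is antisymmetric in the pair concerned.

By (1), the action of $\partial_r^2$ on $g$ can be traded for derivatives along the contact plane. Hence, for a solution, the boundary condition in (2) is equivalent to

$$
\text{the Taylor series of }(\partial_r+\kappa)g\text{ at } r=0\text{ is odd in } r. \tag{3}
$$

### 2.2 Kinematical and hidden symmetries

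Following [1, 5], a *symmetry* is a linear differential operator $\hat A$ of finite order such that $S\hat A=\hat BS$ for some differential operator $\hat B$. We require in addition that it commute with the permutations of the particles and map local solutions to local solutions. Its matrix coefficients are smooth on $\mathbb R\times\Omega$ and may be arbitrarily singular at the contacts. Operators of the form $\hat OS$ are *trivial*. The *maximal symmetry algebra* $\mathcal S_n$ is the algebra of symmetries modulo trivial ones.

The one-particle algebra of [1] is $\mathcal W=\mathcal A_3\otimes\mathrm{End}\,V$. Its $n$-particle version is the permutation-invariant algebra

$$
\mathcal F_n=(\mathcal W^{\otimes n})^{S_n}.
$$

Section 3.1 shows that evaluation at $t=0$ embeds $\mathcal S_n$ in $\mathcal F_n$. For $q\in\mathcal W$, the Noether charge $\int\psi^\dagger q\,\psi$ of the ideal gas acts on $n$ particles as $Q(q)=q_1+\dots+q_n$.

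The Schrödinger algebra $\mathfrak{sch}(3)\subset\mathcal W$ is spanned by

$$
1,\quad \mathbf x,\quad \mathbf p,\quad \mathbf x\times\mathbf p,\quad \mathbf p^2,\quad \mathbf x\cdot\mathbf p,\quad \mathbf x^2 ,
$$

and the Bargmann algebra is obtained by omitting the last two elements. Let $\mathfrak g$ be the direct sum of $\mathfrak{sp}(2N)$ with the Schrödinger algebra if $\kappa=0$, and with the Bargmann algebra if $\kappa\neq0$.

The *kinematical algebra* $\mathcal K_n$ is the associative algebra generated by $Q(\mathfrak g)$. Equivalently, it is generated by the flavour charges, the Weyl algebra $\mathcal A_3$ of the centre of mass, and the Lie algebra of the internal motion,

$$
\mathfrak h=\mathfrak{sl}(2)\oplus\mathfrak o(3)\quad(\kappa=0),\qquad
\mathfrak h=\mathbb C H_{\rm int}\oplus\mathfrak o(3)\quad(\kappa\ne0).
$$

The *hidden symmetries* are the elements of

$$
\mathcal J_n=\{A\in\mathcal F_n:\ A\,\Pi_{ij}=\Pi_{ij}A=0\ \text{ for all pairs}\}.
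$$

Finally, let $\mathcal E_k$ be the image of $\mathcal U(\mathfrak{sp}(2N))$ in $\mathrm{End}\,V^{\otimes k}$.

The main result consists of three statements, valid for all $n\geqslant2$, $N\geqslant1$ and $\kappa\in\mathbb R$.

**(A)** *The space $\mathcal J_n$ is a two-sided ideal of the maximal symmetry algebra, and*

$$
\mathcal S_n=\mathcal K_n+\mathcal J_n . \tag{4}
$$

*For $n\geqslant3$,*

$$
\mathcal S_n/\mathcal J_n\ \cong\ \mathcal A_3\otimes\mathcal U(\mathfrak h)\otimes\mathcal E_{n-2}. \tag{5}
$$

**(B)** *There is an explicit non-zero scalar operator $\Theta$ with $\Theta\mathcal F_n\Theta\subset\mathcal J_n$. At fixed $n$ and $N$, the subspaces of degree at most $\nu$ satisfy*

$$
\dim\mathcal J_n^{\leqslant\nu}\big/\dim\mathcal F_n^{\leqslant\nu}=1-O(1/\nu). \tag{6}
$$

*Moreover, $\mathcal J_n$ acts irreducibly on a space spanned by exact eigenstates of the harmonically trapped gas, which has density one among the states of the trapped ideal gas.*

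**(C)** *A symmetry which is a polynomial of degree less than $n$ in the Noether charges $Q(q)$ belongs to $\mathcal K_n$. This fails in degree $n$. A single charge $Q(q)$ is a symmetry if and only if $q\in\mathfrak g$.*

For $n=1$ there are no pairs, so $\mathcal J_1=\mathcal W$ and (4) reduces to the result of [1].

## 3 The maximal symmetry algebra

Polynomials are dense in the smooth functions on any open set. An identity between elements of $\mathcal W^{\otimes n}$ and $\Pi_{ij}$ may therefore be tested either on polynomials or on smooth functions on an open set invariant under the rotations of $\mathbf r_{ij}$. We use this freely.

### 3.1 Symmetries away from the contacts

*Every symmetry is equivalent to $A(t)=e^{-itH}Ae^{itH}$ for a unique $A\in\mathcal F_n$.*

As in [1], the time derivatives are removed by using $S$. The resulting representative is unique and obeys $i\partial_tA(t)=[H,A(t)]$. What has to be checked is that its coefficients are polynomial.

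The full Weyl symbol $f(t,x,p)$ of $A(t)$ is a polynomial in $p$ of some degree $\nu$. It obeys $\mathcal Df=0$, where $\mathcal D=\partial_t+p\cdot\partial_x$. For a constant vector $v$ one has $[\mathcal D,v\cdot\partial_p]=-v\cdot\partial_x$, and this operator commutes with both $\mathcal D$ and $v\cdot\partial_p$. Applying $\mathcal D^{\nu+1}$ to $(v\cdot\partial_p)^{\nu+1}f=0$ gives $(v\cdot\partial_x)^{\nu+1}f=0$. Since $\Omega$ is connected, $f$ is a polynomial in $x$, and then $f(t,x,p)=f(0,x-tp,p)$. ∎

### 3.2 The two-body criterion

Write $\Pi=\Pi_{12}$ and $\mathbf r=\mathbf r_{12}$, and suppose that $[A,\Pi]=0$. On the range of $\Pi$, the operator $A$ agrees with its average over the rotations of $\mathbf r$. By the first fundamental theorem of invariant theory, this average depends on $\mathbf r$ and $\nabla_{\mathbf r}$ only through $r^2$, $\mathbf r\cdot\nabla_{\mathbf r}$ and $\Delta_{\mathbf r}$.

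On $g=r\Pi\psi$, these three operators act as $r^2$, $r\partial_r-1$ and $\partial_r^2$. They generate the even part $\mathcal B$ of the Weyl algebra in the variable $r$. Thus $A$ acts on $g$ through a *reduced operator*

$$
\bar A\ \in\ \mathcal A_3\otimes\mathcal B\otimes\mathcal A_{3(n-2)}\otimes\mathrm{End}\,V^{\otimes(n-2)}, \tag{7}
$$

where the first factor refers to the total centre of mass.

*An operator $A\in\mathcal F_n$ defines a symmetry if and only if*

$$
[A,\Pi]=0\qquad\text{and}\qquad\kappa\,[\partial_r,\bar A]=0. \tag{8}
$$

Assume (8). The operator $H$ also satisfies (8), hence so does $A(t)$, which is a finite sum of iterated commutators with $H$. Therefore $A(t)$ preserves the two smoothness conditions in (2). If $\kappa=0$, condition (3) says that the Taylor series of $g$ is even, and $\mathcal B$ preserves parity. If $\kappa\neq0$, then $\bar A(t)$ preserves parity and commutes with $\partial_r+\kappa$. In both cases (3) is preserved. The other pairs follow by permutation invariance.

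Conversely, let $A$ define a symmetry. We test it on two families of local solutions.

Firstly, let $f$ be a polynomial, antisymmetric in $(12)$, with $\Pi f=0$. Then $e^{-itH}f$ is a polynomial local solution. Its image under $A(t)$ is polynomial, so the corresponding function $g$ is odd in $r$. Condition (3) forces $\partial_rg=0$, hence $g=0$ and $\Pi Af=0$. If instead $f$ is symmetric in $(12)$, then $\Pi Af=0$ automatically, because the range of $\Pi$ is antisymmetric. Therefore $\Pi A(1-\Pi)=0$.

Secondly, let $\gamma$ be a polynomial in $r$ and the remaining coordinates, odd in $r$, with values in $\omega\otimes V^{\otimes(n-2)}$. The functions

$$
f=r^{-1}(\partial_r-\kappa)\gamma
$$

obey (2). Their space is stable under $H$, and a power of $H$ kills each of them. So $e^{-itH}f$ is a local solution, and $(1-\Pi)Af$ must be smooth. Since $\gamma/r$ is a polynomial, $(1-\Pi)A(r^{-1}\partial_r\gamma)$ is smooth as well.

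The last function is a polynomial divided by an odd power of $r$. If it were non-zero, its lowest homogeneous term in $\mathbf r$ would be a Taylor term, hence a polynomial. This is impossible because $r$ is not a rational function of $\mathbf r$. Thus $(1-\Pi)A\Pi$ kills all functions $r^{-1}\times$polynomial. These are dense away from $r=0$, so $(1-\Pi)A\Pi=0$ and $[A,\Pi]=0$.

Finally, the part of $(\partial_r+\kappa)\bar A(\partial_r-\kappa)\gamma$ which is even in $r$ equals $\kappa[\bar A,\partial_r]\gamma$. By (3), it vanishes for every $\gamma$. Odd polynomials have arbitrary finite jets at $r>0$, so the second condition in (8) follows. ∎

In particular, $\mathcal K_n$ and $\mathcal J_n$ lie in $\mathcal S_n$, and $A\mapsto\bar A$ is a homomorphism on $\mathcal S_n$ with kernel $\mathcal J_n$. It remains to find its image.

For $n=2$, the image lies in $\mathcal A_3\otimes\mathcal B$ if $\kappa=0$, and in $\mathcal A_3\otimes\mathbb C[\partial_r^2]$ if $\kappa\ne0$. These are the images of $\mathcal K_2$, which proves (4) in this case. In the rest of this section, $n\geqslant3$.

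### 3.3 The three-body constraint

Let $\boldsymbol\rho$ be the normalised Jacobi vector joining the pair $(12)$ to a third particle. A second pair in this triple has relative coordinate $\cos\varphi\,\mathbf r+\sin\varphi\,\boldsymbol\rho$. For equal masses $\cos\varphi=1/2$, but we only assume $0<|\cos\varphi|<1$.

Let $P$ and $P'$ be the s-wave projectors of the two pairs. The operator $T=PP'P$ acts on the space $\mathcal P=\mathbb C[r^2,\boldsymbol\rho]$ of s-wave polynomials, and so does $\mathcal B\otimes\mathcal A_3$.

*An element $X\in\mathcal B\otimes\mathcal A_3$ which commutes with $T$ commutes with the Casimir operators of the internal $\mathfrak{sl}(2)$ and $\mathfrak o(3)$ of the three particles.*

The idea is that a differential operator shifts quantum numbers by bounded amounts, whereas almost no such shift preserves the eigenvalue of $T$.

Firstly, we diagonalise $T$. Put $s=r^2$ and $R^2=r^2+\rho^2$, and let $\mathcal Y_l$ be the space of homogeneous harmonic polynomials of degree $l$ in $\boldsymbol\rho$. The hyperspherical decomposition of $\mathcal P$ is

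$$
\mathcal P=\bigoplus_{j,l\geqslant0}\mathcal P_{jl},\qquad
\mathcal P_{jl}=\mathbb C[R^2]\,h_{jl}\,\mathcal Y_l,\qquad
h_{jl}=R^{2j}\,{}_2F_1\!\left(-j,\,j+l+2;\,\tfrac32;\,s/R^2\right).
$$

Here $h_{jl}\mathcal Y_l$ is the only spin-$l$ multiplet of degree $2j+l$ in $\mathcal P$ which is harmonic on $\mathbb R^6$. Both Casimir operators are scalar on $\mathcal P_{jl}$.

Let $U$ be the reflection

$$
(\mathbf r,\boldsymbol\rho)\mapsto(\cos\varphi\,\mathbf r+\sin\varphi\,\boldsymbol\rho,\ \sin\varphi\,\mathbf r-\cos\varphi\,\boldsymbol\rho).
$$

Then $P'=UPU$ and $T=(PUP)^2$. The operator $PUP$ commutes with rotations, dilatations, $R^2$ and the Laplacian, so it acts on $\mathcal P_{jl}$ as a scalar $\tau_{jl}$. This scalar is a Raynal–Revai coefficient [14]. Since $P$ does not change the value of a function at $\mathbf r=0$, evaluation there gives

$$
\tau_{jl}=(-\cos\varphi)^l\ {}_2F_1\!\left(-j,\,j+l+2;\,\tfrac32;\,\sin^2\varphi\right). \tag{9}
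$$

The hypergeometric factor is a polynomial in $l$ of degree exactly $j$. For fixed $j,j',b$ and $l\to\infty$, it follows that

$$
\tau_{j',l+b}^2/\tau_{jl}^2\ \sim\ c_{jj'}(\cos\varphi)^{2b}\,l^{2(j'-j)},\qquad c_{jj'}\neq0,\quad c_{jj}=1. \tag{10}
$$

Unless $(j',b)=(j,0)$, this ratio differs from $1$ for all large $l$.

Secondly, we bound the shifts. The sum $\bigoplus_{j'\leqslant j}\mathcal P_{j'l}$ is spanned by the functions $s^uR^{2v}Y$ with $u\leqslant j$ and $Y\in\mathcal Y_l$. On functions written in this way,

$$
\mathbf r\cdot\nabla_{\mathbf r}=2s\,\delta,\qquad\Delta_{\mathbf r}=4s\,\delta^2+6\,\delta,\qquad\delta=\partial_s+\partial_{R^2}.
$$

Moreover, $\boldsymbol\rho\,\mathcal Y_l\subset\mathcal Y_{l+1}+(R^2-s)\mathcal Y_{l-1}$ and $\nabla_{\boldsymbol\rho}\mathcal Y_l\subset\mathcal Y_{l-1}$. Each generator of $\mathcal B\otimes\mathcal A_3$ therefore raises $j$ by at most one and changes $l$ by at most one.

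At fixed $j$, the operator $X$ thus connects $(j,l)$ to $(j',l+b)$ for only finitely many $(j',b)$, uniformly in $l$. By (10) and $[X,T]=0$, it preserves $\mathcal P_{jl}$ for all $l\geqslant l_0(j)$.

Thirdly, let $C$ be the commutator of $X$ with either Casimir operator. It is a differential operator in $(s,\boldsymbol\rho)$ of some order $\nu$, and it vanishes on $\mathcal P_{jl}$ for $j\leqslant\nu$ and all large $l$. For a complex null vector $\boldsymbol\eta$ and $u+v\leqslant\nu$, consider

$$
(\boldsymbol\eta\cdot\boldsymbol\rho)^{-l}\;C\left[s^u\rho^{2v}(\boldsymbol\eta\cdot\boldsymbol\rho)^l\right].
$$

This expression is polynomial in $l$ and vanishes for large $l$, so it vanishes for all $l$. The functions in square brackets span a space containing every polynomial of degree at most $\nu$ in $(s,\boldsymbol\rho)$. Hence $C=0$. ∎

### 3.4 From three to $n$ particles

Let $E\subset\mathbb R^n$ be the space of vectors $\beta$ with $\sum_i\beta^i=0$ and $\beta^1=\beta^2$. For $\beta\in E$, let $z(\beta)$ be the $3\times2$ matrix with columns $\sum_i\beta^i\mathbf x_i$ and $\sum_i\beta^i\mathbf p_i$. Symbols of elements of

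$$
\mathcal R=\mathcal B\otimes\mathcal A_{3(n-2)}
$$

are polynomials in $z$ and in $w=(r,p_r)^T$.

For a $3\times2$ matrix $u$, denote the cross product of its columns by $\mathbf L(u)$, and put $\Phi(u)=\mathbf L(u)^2$. The symbols of the reduced generators of $\mathfrak{sl}(2)\oplus\mathfrak o(3)$ are the six components of the moment map $\mu=(G,\mathbf L)$,

$$
G=ww^T+\sum_\beta z(\beta)^Tz(\beta),\qquad\mathbf L=\sum_\beta\mathbf L\big(z(\beta)\big), \tag{11}
$$

where $\beta$ runs over an orthonormal basis of $E$. These components are algebraically independent already when the sums have a single term (Appendix A.1). By the Poincaré–Birkhoff–Witt theorem, $\mathcal U(\mathfrak h)$ embeds in $\mathcal R$.

For $k=3,\dots,n$, put $T_k=P_{12}P_{1k}P_{12}$.

*An element $X\in\mathcal R$ which commutes with all $T_k$ and satisfies $\kappa[\partial_r,X]=0$ belongs to $\mathcal U(\mathfrak h)$.*

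The Jacobi vector $\boldsymbol\rho_k=(\mathbf x_1+\mathbf x_2-2\mathbf x_k)/\sqrt6$ corresponds to a unit vector $\beta_k\in E$. These vectors form a basis of $E$. Let $E'$ be the orthogonal complement of $\beta_3$ in $E$. For $k\geqslant4$,

$$
\beta_k=c\,\beta_3+\gamma_k,\qquad c=\tfrac13, \tag{12}
$$

where the $\gamma_k$ form a basis of $E'$. Write $z'$ for the components of $z$ along $E'$, and $\mu_3$ for the part of (11) due to $w$ and $z(\beta_3)$.

The operator $T_k$ acts only on $\mathbf r$ and $\boldsymbol\rho_k$. Expand $X$ in a basis of operators in the orthogonal variables, and apply Section 3.3 to each coefficient. This shows that $X$ commutes with both Casimir operators of every triple $(12k)$. Its symbol $f$ therefore Poisson commutes with their symbols.

For $k=3$, Appendix A.1 applies to each coefficient of $f$ as a polynomial in $z'$, and shows that $f$ is a polynomial in $\mu_3$ and $z'$. Since $\mu-\mu_3$ depends only on $z'$, we may write

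$$
f=F(\mu,z')
$$

with $F$ polynomial.

For $k\geqslant4$, we use $\{f,\Phi(z(\beta_k))\}=0$. The function $\Phi$ is invariant under $SL(2)\times SO(3)$, so its flow preserves $\mu$. By (12), this flow moves $z'$ with velocity

$$
\xi_\Phi\big(c\,z(\beta_3)+z(\gamma_k)\big)\otimes\gamma_k, \tag{13}
$$

where $\xi_\Phi$ is the Hamiltonian vector field of $\Phi$ on the space of $3\times2$ matrices. The derivative of $F$ with respect to $z'$ thus annihilates (13).

Now fix $\mu_3$ and $z'$, and let $(w,z(\beta_3))$ run over the fibre of $\mu_3$. The derivative of $F$ does not change. By Appendix A.2, for a Zariski-dense set of values of $(\mu_3,z')$, the first factor in (13) spans all $3\times2$ matrices. Hence the derivative of $F$ along $u\otimes\gamma_k$ vanishes identically for every matrix $u$ and every $k\geqslant4$. Consequently $f=F(\mu)$.

If $\kappa\neq0$, one also has

$$
0=\partial_rf=2r\,\frac{\partial F}{\partial G_{11}}+p_r\,\frac{\partial F}{\partial G_{12}}.
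$$

On a generic fibre, the values of $w$ span $\mathbb C^2$ (Appendix A.1). So $F$ depends only on $\mathbf L$ and on $G_{22}$, which is the symbol of $2H_{\rm int}$.

In both cases, $f$ is the symbol of an element of $\mathcal U(\mathfrak h)$. That element satisfies the hypotheses imposed on $X$. Subtracting it lowers the degree, and induction completes the proof. ∎

### 3.5 The flavour structure

We can now prove (A). Let $A\in\mathcal S_n$. It commutes with all $\Pi_{ij}$. Since $e_{12}e_{1k}e_{12}=(2N)^{-2}e_{12}$, the operator $\Pi_{12}\Pi_{1k}\Pi_{12}$ acts on the range of $\Pi_{12}$ as $(2N)^{-2}T_k$. Applying Section 3.4 to the components of $\bar A$ in (7) gives

$$
\bar A=\sum_b u_b\otimes M_b,\qquad u_b\in\mathcal A_3\otimes\mathcal U(\mathfrak h),\qquad M_b\in\mathrm{End}\,V^{\otimes(n-2)},
$$

where we choose the $u_b$ linearly independent. The operators $\bar A$ and $u_b$ commute with the permutations of the particles $3,\dots,n$. Hence so do the $M_b$.

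If $n\geqslant4$, then $\bar A$ also commutes with $\Pi_{34}$, so that

$$
\sum_bu_bP_{34}\otimes[M_b,e_{34}]=0 .
$$

The $u_b$ remain linearly independent on the range of $P_{12}P_{34}$. Indeed, at least one unconstrained Jacobi vector is left, so the symbols of the generators are still algebraically independent. Therefore $[M_b,e_{34}]=0$.

Brauer's theorem [15] states that the commutant of $Sp(2N,\mathbb C)$ on a tensor power of $V$ is generated by the permutations and the singlet projectors of pairs. By the double commutant theorem, $M_b\in\mathcal E_{n-2}$. For $n=3$ the same conclusion holds because $\mathcal E_1=\mathrm{End}\,V$.

Thus $\bar A$ lies in $\mathcal A_3\otimes\mathcal U(\mathfrak h)\otimes\mathcal E_{n-2}$. The flavour generators annihilate $\omega$, so this algebra is exactly the image of $\mathcal K_n$. Since the kernel of the reduction is $\mathcal J_n$, both (4) and (5) follow. ∎

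### 3.6 Unequal masses

Consider $n_\uparrow\geqslant1$ and $n_\downarrow\geqslant1$ fermions with arbitrary positive masses $m_\uparrow$ and $m_\downarrow$. Let their flavour spaces be $\mathbb C^N$ and its dual, and impose (2) in the $U(N)$ singlet of each $\uparrow\downarrow$ pair.

*Statement (A) holds for this mixture, with $S_{n_\uparrow}\times S_{n_\downarrow}$ in place of $S_n$, with $\mathfrak{gl}(N)$ in place of $\mathfrak{sp}(2N)$, and with $\mathcal E_{n-2}$ acting on the flavours left after removing one $\uparrow\downarrow$ pair.*

In mass-weighted coordinates, the proof changes in three places.

Firstly, every third particle $k$ interacts with one member of the pair $(12)$, say particle $1$. One has $e_{12}e_{1k}e_{12}=N^{-2}e_{12}$ and

$$
\cos^2\varphi=\frac{m_2m_k}{(m_1+m_2)(m_1+m_k)}\in(0,1),
$$

so Section 3.3 applies.

Secondly, the coefficient $c=\beta_3\cdot\beta_k$ in (12) now depends on $k$. It is a positive multiple of $1/(m_1+m_2)$, and only $c\ne0$ was used.

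Thirdly, Brauer's theorem is replaced by its analogue for mixed tensors [16]. The commutant of $GL(N,\mathbb C)$ is generated by the permutations within each species and the singlet projectors of the $\uparrow\downarrow$ pairs. ∎

## 4 The ideal of hidden symmetries

We return to the $Sp(2N)$ model and prove (B).

### 4.1 Explicit construction

We need an operator which kills the s-waves of all pairs, although their projectors do not commute. Ore's common-multiple property of the Weyl algebra guarantees that one exists, and nilpotency makes it explicit.

Number the pairs by $b=1,\dots,M$, where $M=n(n-1)/2$. Let $\Lambda_b=L_b^1+iL_b^2$ be the raising operator of the relative angular momentum of pair $b$. Define

$$
D=\Lambda_M^{\,2^{M-1}}\cdots\Lambda_3^4\,\Lambda_2^2\,\Lambda_1,\qquad
\Theta=\sum_{\pi\in S_n}\pi\,D^\dagger D\,\pi^{-1}. \tag{14}
$$

*The map $X\mapsto\Theta X\Theta$ is a linear injection of $\mathcal F_n$ into $\mathcal J_n$.*

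The operator $\Lambda_b$ is a linear vector field on $\mathbb R^n\otimes\mathbb R^3$. Up to a constant, its matrix is $\alpha_b\alpha_b^T\otimes\ell_+$, where $\alpha_b$ is the unit vector defining the relative coordinate and $\ell_+$ is the spin-one raising matrix. Since $\ell_+^3=0$, all double commutators of the $\Lambda$'s vanish.

Let $Y$ be the product standing to the right of $\Lambda_b^{\nu}$ in $D$, where $\nu=2^{b-1}$. It has $\nu-1$ factors, so Leibniz's rule gives $(\mathrm{ad}\,\Lambda_b)^\nu Y=0$. Consequently,

$$
\Lambda_b^\nu\,Y=\sum_{k=0}^{\nu-1}\binom\nu k\big[(\mathrm{ad}\,\Lambda_b)^kY\big]\,\Lambda_b^{\nu-k}.
$$

Every term ends with $\Lambda_b$, which annihilates s-waves. Hence $DP_b=0$ for all $b$, and so $\Theta P_b=0$. Taking adjoints gives $P_b\Theta=0$.

The Weyl algebra has no zero divisors, so $D\neq0$. Then $\Theta\ne0$, being a sum of non-zero non-negative operators. The absence of zero divisors, applied to each flavour matrix element of $X$, gives injectivity. ∎

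For a concrete example, take $X=\sum_{i<j}r_{ij}^1\,r_{ij}^2$, where the superscripts denote Cartesian components. All elements of $\mathcal K_n$ commute with the Casimir operator of the internal $\mathfrak{sl}(2)$, and so does $\Theta$. The operator $X$ does not, because it maps the constant function to a harmonic polynomial of degree two. By injectivity, $\Theta X\Theta$ does not commute with this Casimir operator either. It is therefore a symmetry outside $\mathcal K_n$, for every $n\geqslant2$.

To count the hidden symmetries, average over $S_n$ the trace of a permutation on the operators of degree at most $\nu$. A non-trivial permutation fixes $O(\nu^{6n-6})$ monomials, so

$$
\dim\mathcal F_n^{\leqslant\nu}=\frac{(2N)^{2n}}{n!\,(6n)!}\,\nu^{6n}+O(\nu^{6n-1}).
$$

The injection above raises the degree by a fixed amount, which proves (6).

### 4.2 Action on the trapped gas

Let $\mathcal H$ be the span of the antisymmetric oscillator eigenstates, and put $\mathcal N=\mathcal J_n\mathcal H$. The elements of $\mathcal N$ are smooth and are killed by all $\Pi_{ij}$, so they satisfy (2) for every $\kappa$. The oscillator Hamiltonian commutes with the $\Pi_{ij}$, hence preserves $\mathcal N$. Thus $\mathcal N$ is spanned by exact eigenstates of the trapped interacting gas, of the interaction-insensitive type studied in [12, 13].

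*The space $\mathcal N$ is an irreducible $\mathcal J_n$-module. Among the states of $\mathcal H$ with at most $\nu$ oscillator quanta, its relative dimension is $1-O(1/\nu)$.*

Let $\psi=\sum_bY_b\phi_b$ be a non-zero element of $\mathcal N$, with $Y_b\in\mathcal J_n$. Since $\|\psi\|^2=\sum_b\langle\phi_b|Y_b^\dagger\psi\rangle$ and $\mathcal J_n$ is closed under adjoints, there is $X\in\mathcal J_n$ with $X\psi\neq0$.

The algebra $\mathcal W^{\otimes n}$ acts irreducibly on the unsymmetrised oscillator states. For any $\phi\in\mathcal H$ there is therefore an operator $Z$ with $ZX\psi=\phi$, and averaging over permutations puts $Z$ in $\mathcal F_n$. For every $Y\in\mathcal J_n$, the product $YZX$ lies in $\mathcal J_n$ and maps $\psi$ to $Y\phi$. Hence $\mathcal J_n\psi=\mathcal N$.

For the count, note that $\Theta$ and the $\Lambda_b$ preserve the number of quanta. The kernel of $\Lambda_b$ on polynomials consists of the polynomials in $|\mathbf r_b|^2$, in $r_b^1+ir_b^2$, and in the $3n-3$ remaining coordinates. Its dimension up to level $\nu$ is $O(\nu^{3n-1})$. The same bound holds for the product $D$, and hence for $\Theta$, because $\ker\Theta\subset\ker D$. The dimension of $\mathcal H$ up to level $\nu$ grows as $\nu^{3n}$, and $\Theta\mathcal H\subset\mathcal N$. ∎

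## 5 Breaking of the higher-spin charges

### 5.1 Charges bilinear in the fermions

The first step towards (C) is a collision argument in the spirit of Coleman and Mandula [10].

*If $q\in\mathcal W$ and $q_1+q_2$ satisfies (8), then $q\in\mathfrak g$.*

Let $\sigma$ be the matrix-valued symbol of $q$, a homogeneous polynomial on the one-particle phase space $\mathbb R^3\otimes\mathbb R^2$. Let $\mathbf R=(\mathbf x_1+\mathbf x_2)/\sqrt2$. Apply $q_1+q_2$ to the singlet s-wave $e^{i(p_rr+\mathbf P\cdot\mathbf R)}\omega$ at $r>0$. The result is again a singlet s-wave.

Scaling all positions and momenta by a common large factor, and keeping the leading power, gives

$$
\sigma(Z+\zeta)+\sigma(Z-\zeta)^*=\lambda(Z,w)\,\mathbb 1,\qquad\zeta=\mathbf n\otimes w . \tag{15}
$$

Here $Z=(\mathbf R,\mathbf P)$, $w=(r,p_r)$, and the scalar $\lambda$ does not depend on the unit vector $\mathbf n$. The star is the symplectic adjoint, defined by $(1\otimes M)\omega=(M^*\otimes1)\omega$. The algebra $\mathfrak{sp}(2N)$ is its eigenspace with eigenvalue $-1$.

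Decompose $\sigma=\sigma_++\sigma_-$ with $\sigma_\pm^*=\pm\sigma_\pm$. Equation (15) gives $\sigma_-(Z+\zeta)=\sigma_-(Z-\zeta)$. The vectors $\zeta$ span phase space, so $\sigma_-$ is constant. At $\zeta=0$, equation (15) shows that $\sigma_+$ is scalar.

At second order in $\zeta$, it shows that the Hessian of $\sigma_+$ at any point, evaluated on $\mathbf n\otimes w$, is independent of $\mathbf n$. Quadratic forms on phase space decompose as

$$
(S^2\mathbb C^3\otimes S^2\mathbb C^2)\ \oplus\ (\Lambda^2\mathbb C^3\otimes\Lambda^2\mathbb C^2).
$$

The second summand vanishes on the vectors $\mathbf n\otimes w$, while an element of the first is determined by its values there. The Hessian thus belongs to

$$
\mathfrak q=\mathrm{span}\{\mathbf x^2,\ \mathbf x\cdot\mathbf p,\ \mathbf p^2,\ \mathbf x\times\mathbf p\}.
$$

The cubic Taylor term $\chi$ of $\sigma_+$ at any point therefore has all its first derivatives in $\mathfrak q$. We show that $\chi=0$ by separating degrees in $\mathbf x$ and $\mathbf p$.

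For the part cubic in $\mathbf x$, one has $\partial\chi/\partial x_i=v_i\,\mathbf x^2$. Equality of mixed derivatives gives $v_ix_j=v_jx_i$, so $\mathbf v=0$.

For the part quadratic in $\mathbf x$ and linear in $\mathbf p$, the $\mathbf p$-derivatives give $\chi=(\mathbf v\cdot\mathbf p)\,\mathbf x^2$. Then $x_i(\mathbf v\cdot\mathbf p)\in\mathfrak q$. The symmetric part of this bilinear form has rank at most two and must be proportional to the $3\times3$ identity, so again $\mathbf v=0$. The remaining parts follow by exchanging $\mathbf x$ and $\mathbf p$.

Hence $\sigma$ is the symbol of an element of $\mathfrak{sch}(3)\oplus\mathfrak{sp}(2N)$. The charges of this algebra commute with $\Pi$, so subtraction and induction on the degree show that $q$ belongs to it. If $\kappa\neq0$, the second condition in (8) excludes $\mathbf x^2$ and $\mathbf x\cdot\mathbf p$, whose reductions contain $r^2$ and $r\partial_r$. ∎

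### 5.2 Polynomials in the charges

We now complete the proof of (C). Choose decompositions $\mathcal W=\mathbb C1\oplus\mathcal W_0$ and $\mathfrak g=\mathbb C1\oplus\mathfrak g_0$ with $\mathfrak g_0\subset\mathcal W_0$. Every $A\in\mathcal F_n$ has a unique expansion

$$
A=\sum_{k=0}^n\ \sum_{i_1<\dots<i_k}A^{(k)}_{i_1\dots i_k},\qquad A^{(k)}\in S^k\mathcal W_0 . \tag{16}
$$

For $k\leqslant n$, a product of $k$ charges with generators in $\mathcal W_0$ has no term beyond the $k$-body one, and that term is the symmetrised tensor product of the generators. By induction, $A$ is a polynomial of degree at most $k$ in the charges if and only if (16) stops at $k$. In particular, every element of $\mathcal F_n$ has degree at most $n$.

Let $A$ be a symmetry whose last non-zero term is $A^{(k)}$, with $1\leqslant k<n$. On the tensor factors $3,\dots,k+1$ of $\mathcal W^{\otimes n}$, apply arbitrary linear functionals vanishing on $1$. On the factors $k+2,\dots,n$, apply the projection on $\mathbb C1$. The result is

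$$
q_1+q_2+\text{constant},
$$

where $q$ is the contraction of $A^{(k)}$ with the $k-1$ chosen functionals.

The conditions (8) are linear and involve only particles $1$ and $2$, so they survive this contraction. By Section 5.1, $q\in\mathfrak g_0$. Since the functionals are arbitrary and $A^{(k)}$ is symmetric, $A^{(k)}\in S^k\mathfrak g_0$.

We may therefore subtract an element of $\mathcal K_n$ with the same last term, and induction on $k$ gives $A\in\mathcal K_n$. The case $k=1$ is the assertion about single charges. The example of Section 4.1 shows that the conclusion fails in degree $n$. ∎

## 6 Conclusion and outlook

We have determined the maximal algebra of differential symmetries of the contact-interacting Fermi gas in three dimensions, at every particle number, flavour number and non-zero scattering length. On an interacting pair, every symmetry acts kinematically. The higher-spin algebra of the ideal gas nevertheless leaves a large exact remnant $\mathcal J_n$, which organises almost all free trap states into one irreducible multiplet of the interacting theory.

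This is compatible with the relativistic no-go theorems, because a non-kinematical symmetry must involve all $n$ particles at once. By the argument of Section 5.2, a fixed polynomial in the Noether charges which is a symmetry at every particle number is a polynomial in the charges of $\mathfrak g$. This turns the expectation of [1] about $1/N$ corrections into an exact statement. It does not decide the proposed duality at $N=\infty$.

The classification concerns linear differential symmetries of the local equations (1)–(2). No condition was imposed where three or more particles meet, and such conditions may select a subalgebra, as when the Efimov effect breaks scale invariance at large mass ratios. We have not considered symmetries which are not differential operators.

Two algebraic questions remain open: whether $\mathcal S_n$ is finitely generated, and whether $\mathcal N$ contains all interaction-insensitive states rather than a subspace of density one.

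## Appendix A. The three-body moment map

Let $w\in\mathbb C^2$ and let $z$ be a $3\times2$ matrix. The map

$$
\mu_3(w,z)=(G,\mathbf L)=\big(ww^T+z^Tz,\ \mathbf L(z)\big)
$$

is equivariant under $SL(2,\mathbb C)\times SO(3,\mathbb C)$. The symbols of the two Casimir operators are proportional to $\det G$ and $\mathbf L^2=\Phi(z)=\det(z^Tz)$.

### A.1 Collective functions

Functions of a moment map are called collective, following Guillemin and Sternberg [17]. We need the following polynomial criterion.

*The six components of $\mu_3$ are algebraically independent, and on a generic fibre the values of $w$ span $\mathbb C^2$. A polynomial which Poisson commutes with $\det G$ and $\mathbf L^2$ is a polynomial in $\mu_3$.*

Firstly, the image contains every $(G,\mathbf L)$ with $G\neq0$ and $\mathbf L\ne0$. Choose $z_0$ with $\mathbf L(z_0)=\mathbf L$. The matrix $G_0=z_0^Tz_0$ is non-zero, since $\mathbb C^3$ has no totally isotropic plane. For $h\in SL(2,\mathbb C)$,

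$$
\det(G-h^TG_0h)=\det G+\det G_0-\mathrm{tr}\big(\mathrm{adj}(G)\,h^TG_0h\big).
$$

The last term is a non-zero matrix coefficient of the irreducible three-dimensional representation, so it is not constant.

A polynomial without zeros on $SL(2,\mathbb C)$ is constant along the cosets of all unipotent subgroups, hence constant. The determinant above therefore vanishes for some $h$. Then $G-h^TG_0h=ww^T$ for some $w$, and $(w,z_0h)$ is the required preimage. The complement of the image thus has codimension at least three, which implies algebraic independence.

Secondly, a generic value can be brought to the form

$$
G=K\,\mathbb 1,\qquad\mathbf L=(0,0,\ell),\qquad K\ell\,(K^2-\ell^2)\neq0 .
$$

On its fibre, the last row of $z$ vanishes, and the upper $2\times2$ block $Z$ obeys

$$
\det Z=\ell,\qquad Z^TZ=K\mathbb 1-ww^T,\qquad w^Tw=K-\ell^2/K. \tag{17}
$$

The flow of $\det G$ rotates $w$, together with $Z$ from the right. The flow of $\mathbf L^2$ rotates $Z$ from the left. The first complexified flow is transitive on the non-degenerate conic of allowed $w$, which spans $\mathbb C^2$. The second is transitive on the solutions $Z$ at fixed $w$.

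A polynomial $f$ commuting with both functions is therefore constant on the generic fibre. It is thus a rational function of $\mu_3$, say $f=(F_1/F_2)\circ\mu_3$ with $F_1$ and $F_2$ coprime.

Thirdly, $F_1$ vanishes at every point of the image where $F_2$ does. By the first step, these points are dense in the hypersurface $F_2=0$. Coprimality forces $F_2$ to be constant. ∎

### A.2 A spanning property

*Let $c\neq0$ be real. Let $(G,\mathbf L)$ be real, with $G$ positive definite and $0<\mathbf L^2<\det G$. For $u_0$ in a dense set of real $3\times2$ matrices, the vectors $\xi_\Phi(cz+u_0)$ span all $3\times2$ matrices as $(w,z)$ runs over the fibre of $(G,\mathbf L)$.*

It is equivalent to show that the differentials of $\Phi$ at these points span the dual space. For six fixed points of the fibre, their linear independence is the non-vanishing of a polynomial in $u_0$. It therefore suffices to find one suitable $u_0$.

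Using $SL(2,\mathbb R)\times SO(3)$, assume (17) with $0<\ell<K$. On the real fibre, $W=cZ$ runs over all $2\times2$ matrices with two fixed, distinct singular values and with determinant $\epsilon=c^2\ell>0$. This set is invariant under $W\mapsto-W$ and spans all $2\times2$ matrices. The products $W^TW$ span all symmetric matrices.

Take $u_0$ with vanishing upper block and with last row $(v_2,-v_1)$, where $0<|v|^2<\epsilon$. For any upper block $W$ and a last row of this form, the Cauchy–Binet formula gives

$$
\Phi=(\det W)^2+|Wv|^2 .
$$

Suppose that a variation $(\delta W,\delta v)=(Y,y)$ is annihilated by $d\Phi$ at all the points considered. With $\langle\cdot,\cdot\rangle$ the Euclidean product of matrices and $\mathrm{cof}$ the cofactor matrix, this means

$$
\big\langle W,\ \epsilon\,\mathrm{cof}\,Y+Yvv^T\big\rangle+v^TW^TW\,y=0 .
$$

The two terms have opposite parity in $W$, so they vanish separately. The second gives $v^TBy=0$ for every symmetric matrix $B$, hence $y=0$. The first gives $\epsilon\,\mathrm{cof}\,Y=-Yvv^T$. Since $\|\mathrm{cof}\,Y\|=\|Y\|$, this implies $\epsilon\|Y\|\leqslant|v|^2\|Y\|$, hence $Y=0$. ∎
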